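# Sliding tokens on cacti and almost-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demaine et al. proved that Sliding Token is solvable in linear time on trees. We extend linear time to graphs of any fixed cyclomatic number. We also show that, in every graph, the problem reduces in polynomial time to questions about single blocks with pendant paths. Together these results give an $f(k)n^4$ algorithm for graphs in which every block is complete or has cyclomatic number at most $k$. The case $k=1$ settles the open problem of Sliding Token on cacti.

## 1. Introduction

Place a token on each vertex of an independent set of an $n$-vertex graph $G$. A *slide* moves one token along an edge and keeps the set independent. We write $I\sim J$ if slides transform $I$ into $J$, and call the equivalence classes of $\sim$ simply *classes*. Sliding Token asks whether $I\sim J$.

### Previous results

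Demaine et al. [1] solved the problem on trees in linear time. Polynomial algorithms are known for two superclasses of trees: bipartite distance-hereditary graphs [2] and block graphs [3]. Ismaili Alaoui [4] also reports a linear-time algorithm of Zucker and Ben-Abu for Ptolemaic graphs. Other polynomial cases include claw-free [5], interval [6], bipartite permutation [2], $P_4$-tidy [7] and Dilworth-2 graphs [4]. A long odd cycle with one pendant vertex belongs to none of these classes.

Hoang and Uehara [8] published an algorithm for *cacti*, the graphs whose blocks are edges and cycles. They later announced that it is incorrect (see [3]), and the case is listed as open in July 2026 [4]. The problem is PSPACE-complete for bounded bandwidth [9] and NP-hard at treewidth four [10].

### New results

The *cyclomatic number* of a graph is the least number of edges whose deletion leaves a forest. A *block* is a bridge or a maximal 2-connected subgraph. Below, $f$ is a computable function, the number of tokens is unrestricted, and time is measured on a word RAM.

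**Theorem 1.** *Sliding Token is solvable in time $f(k)\,n$ on graphs of cyclomatic number at most $k$.*

The main theorem of [1] is the case $k=0$.

**Theorem 2.** *Sliding Token is solvable in time $f(k)\,n^4$ on graphs in which every block is complete or has cyclomatic number at most $k$. In particular, it is solvable in time $O(n^4)$ on cacti, and it is fixed-parameter tractable in the size of the largest non-complete block.*

Theorem 2 rests on a reduction that is valid for all graphs. A *hair* at $v$ is a path $P$ attached to a graph by its first vertex $v$; it may consist of $v$ alone. The *height* of $I$ on $P$ is $2|I\cap P|-[v\in I]$. A *hairy block* is an induced subgraph of a block with one hair at each vertex. A *spider* is a tree consisting of hairs at one vertex.

**Theorem 3.** *Sliding Token on any graph $G$ reduces in polynomial time to $O(n^3)$ queries on spiders and hairy blocks of $G$, each with $O(n)$ vertices. A query asks either whether two independent sets are equivalent, or for the least and greatest height on a given hair over a class.*

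### Tools

Besides Hall's theorem and quantifier elimination for Presburger arithmetic, we use two published results.

**Tree theorem** [1, Lemma 7 of the arXiv version]. Two independent sets of equal size in a tree are equivalent if, in each of them, every token can eventually be moved.

**Presburger theorem** (Leroux [11], specialized to reversible Petri nets). Given finitely many pairs $(p_i,q_i)$ of vectors in $\mathbb N^d$, one can compute a Presburger formula for the equivalence relation generated by $z+p_i\approx z+q_i$, $z\in\mathbb N^d$.

The peeling procedure of Section 2 adapts one from [1]. Capacities of branches were used for block graphs in [3]. Lemma 8 is a form of the classical mountain-climbing theorem, with its usual parity proof (see [12]).

## 2. Locked vertices

Fix a class. A vertex is *rigid* if it is occupied in every member of the class. It is *locked* if it has an occupied neighbor in every member. Locked vertices are never occupied, and neighbors of rigid vertices are locked.

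**Lemma 1.**

(a) Let $v\notin I$. For each component $C$ of $G-v$, let $\mu_C$ be the least number of tokens on $N(v)$ over the class of $I\cap C$ in $C$. Then $v$ is locked if and only if $\sum_C\mu_C\ge2$. In that case $I$ has the same class in $G$ and in $G-v$.

(b) Suppose $G$ is connected, $n\ge2$, $I\neq\emptyset$, and no vertex is locked. Then every vertex is an end of some slide in the class of $I$.

*Proof.* (a) If the sum is at least two, no token can ever enter $v$, so $v$ is locked and the classes agree. Otherwise we can reach a set with at most one token on $N(v)$. Slide that token, if there is one, to $v$. Now $N(v)$ is vacant.

(b) Suppose $v$ is never occupied but a neighbor sometimes is. Since $v$ is not locked, the number of tokens on $N(v)$ is sometimes zero and sometimes positive. It is therefore sometimes one, and that token can slide to $v$, a contradiction. By connectivity every vertex is sometimes occupied, and hence every vertex is also sometimes vacant. ∎

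For $X\subseteq V(G)$, call $S\subseteq I$ *$X$-supported* if every vertex of $N(S)\setminus X$ has at least two neighbors in $S$. Such sets are closed under union, so there is a largest one, $Q_X(I)$. It is found in linear time by *peeling*: repeatedly discard a token $u$ that is the only remaining token adjacent to some vertex $w(u)\notin X$.

We say *self-supported* for $\emptyset$-supported. No token of a self-supported set can be the first of that set to move. So these tokens are rigid, and $Q_\emptyset$ is constant on each class. Call $I$ *loose* if $Q_\emptyset(I)=\emptyset$. Subsets of loose sets are loose.

The *core* of a graph is obtained by repeatedly deleting vertices of degree at most one.

**Lemma 2.** Let $G$ be connected with cyclomatic number $k$, and let $I$ be loose. In linear time one can find a set $Z$ of $O(k)$ core vertices with the following property: if no vertex of $Z$ is locked, then no vertex of $G$ is locked or rigid.

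*Proof.* Fix a spanning tree $T_0$. Let $X$ consist of the ends of the $k$ other edges and the vertices of core-degree at least three. Put $Q=Q_X(I)$. A *stop* is a core vertex outside $X$ that has a neighbor in $Q$ outside the core. Let $Z$ consist of $X$ and the stops.

*Every rigid vertex lies in $Q$.* For a peeled token $u$, let $D(u)$ be the component of $T_0-u$ containing $w(u)$. We claim that, from any independent set agreeing with $I$ on $D(u)\cup\{u\}$, slides inside $D(u)\cup\{u\}$ can vacate $u$. Use induction on the peeling order.

All edges at $w(u)$ belong to $T_0$. Every other token $u'$ adjacent to $w(u)$ was peeled before $u$, and so $w(u')\ne w(u)$. The sets $D(u')\cup\{u'\}$ therefore lie inside $D(u)$, in different components of $T_0-w(u)$. Vacate each $u'$ by induction, and then slide $u$ to $w(u)$.

*There are $O(k)$ stops.* The core minus $X$ consists of $O(k)$ paths. Suppose one of them has three consecutive stops $z_1,z_2,z_3$. None of these is occupied in $I$. For a core vertex $z$, let $T_z$ be the tree hanging at $z$, including $z$.

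The vertex $z_2$ has at least two neighbors in $Q$. If two lie in $T_{z_2}$, then $Q\cap T_{z_2}$ is self-supported. Otherwise one lies on the path, say strictly between $z_2$ and $z_3$. Let $W$ be the union of the trees hanging strictly between them. Take $Q\cap(T_{z_2}\cup W)$, and add $Q\cap T_{z_3}$ if $z_3$ has a neighbor in $Q\cap W$. This set is self-supported. Both cases contradict looseness.

*The set $Z$ has the stated property.* Suppose no vertex of $Z$ is locked, and let $v$ be locked. In Lemma 1(a), a component containing just one neighbor of $v$ contributes only if that neighbor is rigid.

If $v$ is outside the core, all components are of this kind, so $v$ has two rigid neighbors. If $v$ is in the core, it has exactly two core neighbors and is not a stop. Its other neighbors contribute nothing, so both core neighbors are rigid.

Thus every locked vertex has two rigid neighbors, and the set of rigid vertices is self-supported. That set is therefore empty, and no vertex is locked. ∎

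In a tree the core is empty, so loose sets have no locked or rigid vertices. We record two facts about trees.

**(T1)** Loose sets of equal size are equivalent. This follows from the tree theorem.

**(T2)** An independent set is loose if and only if some matching covers it. Indeed, a minimal violator of Hall's condition is self-supported. Conversely, a nonempty self-supported set $S$ spans at least $2|N(S)|$ edges with its neighborhood. In a forest this forces $|N(S)|<|S|$.

## 3. Replacing pendant trees by counters

A *network* is a graph in which each vertex $v$ has a capacity $c(v)\ge1$ and is either *soft* or *hard*. Some hard vertices may be marked *wide*; these first appear in Lemma 6.

Consider an integer vector $\ell$ with $0\le\ell\le c$. A vertex $v$ has $c(v)-\ell(v)$ *holes*. It is *full* if it has no holes, and *active* if it is hard and full. We call $\ell$ a *loading* if its active vertices are independent.

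A vertex is *open* if it has a hole and no active neighbor. A wide vertex is also open whenever it has at least two holes. If adjacent vertices $u,v$ are both open in a loading $b$, then $b+u\leftrightarrow b+v$ is a *move* with *base* $b$. Here $b+u$ adds one token at $u$. Moves define equivalence and classes of loadings.

Let $G$ consist of a connected graph $H$ together with disjoint trees $T_v$, $v\in V(H)$, where $T_v$ meets $H$ only in $v$. Let $T_v^+$ be $T_v$ with a new leaf at $v$, and let $\nu$ denote matching number. Make $H$ a network by setting
$$c(v)=\nu(T_v^+),\qquad v\text{ is hard}\iff\nu(T_v)=c(v)-1.$$
Define $\pi(I)(v)=|I\cap T_v|$.

If $I$ is loose in $G$, then $I\cap T_v$ is loose in $T_v^+$, because a self-supported subset cannot contain $v$. If also $v\notin I$, it is loose in $T_v$. By (T2), $\pi(I)\le c$ and every active vertex belongs to $I$. So $\pi(I)$ is a loading.

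Define the height of $S\subseteq T_v$ as $2|S|-[v\in S]$. For loose $I$, the height of $I\cap T_v$ is at most $\beta$, where $\beta=2c(v)-1$ for hard $v$ and $\beta=2c(v)$ for soft $v$.

We choose *standard sets* $S_0,\dots,S_\beta\subseteq T_v$, where $S_j$ has height $j$ and is loose in $T_v^+$.

- If $v$ is hard, take a maximum matching of $T_v^+$, and let $S_\beta$ consist of its ends in the color class of $v$. If $v$ is soft, take a maximum matching of $T_v$ and use the opposite color class.
- Given $S_{2i}$ with $i\ge1$, slide inside $T_v$ until $v$ is first occupied, and call the result $S_{2i-1}$. This is possible by Lemma 1(b), since $S_{2i}$ is loose in $T_v$.
- Put $S_{2i-2}=S_{2i-1}\setminus\{v\}$.

In $G$ we can pass between $S_{2i}$ and $S_{2i-1}$ whenever the $H$-neighbors of $v$ are vacant.

For a loading $\ell$, let $\iota(\ell)$ use $S_\beta$ in $T_v$ when $v$ is active, and $S_{2\ell(v)}$ otherwise. Then $\pi\iota(\ell)=\ell$, and the occupied vertices of $H$ are exactly the active ones. If $v$ is not full, its neighbors in $T_v$ are vacant in $\iota(\ell)$.

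**Lemma 3.**

(a) If $I$ is loose and $u\in I\cap V(H)$, then $u$ is open in $\pi(I)-u$. Consequently $\pi$ preserves equivalence of loose sets.

(b) The map $\iota$ preserves equivalence.

(c) If $n\ge2$ and the class of $I$ has no locked vertex, then $I$ is loose and $I\sim\iota\pi(I)$.

*Proof.* (a) The $H$-neighbors of $u$ are vacant, hence inactive. So a slide in $H$ gives a move. Other slides do not change $\pi$.

(b) Consider a move $b+u\leftrightarrow b+v$. Starting from $\iota(b+u)$, bring $T_u$ to its standard set of height $2b(u)+1$. Slide $u$ to $v$. If $v$ is inactive in $b+v$, bring $T_v$ to its standard set of height $2b(v)+2$. These steps are legal because $u$ and $v$ are open in $b$.

(c) A nonempty self-supported set would have a locked neighbor, so $I$ is loose. Assume $I\neq\emptyset$ and fix $v\in V(H)$. For $J$ in the class, obtain $J^v$ by replacing $J\cap T_v$ with the standard set of the same height.

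If $J,J'$ differ by a slide, then $J^v\sim J'^v$. A slide inside $T_v-v$ changes nothing. A slide in $T_v$ with end $v$ becomes a passage between $S_{2i}$ and $S_{2i-1}$. Every other slide remains legal.

Next we find a member of the class fixed by $J\mapsto J^v$. By Lemma 1(b), some slide in the class uses an edge $uv$.

- If $u\in T_v$, start from the side of this slide where $v$ is vacant. All $H$-neighbors of $v$ are vacant, so slides in $T_v$ are legal in $G$. By (T1) in $T_v$, we reach a standard set.
- If $u\notin T_v$, start from the side where $v$ is occupied. All neighbors of $u$ and $v$ outside $T_v+u$ are vacant. By (T1) in $T_v+u\cong T_v^+$, we reach a standard set.

For this fixed member $J$ we have $I\sim J=J^v\sim I^v$. Apply this to every $v$ in turn. Finally, pass from $S_{2i-1}$ to $S_{2i}$ at each occupied inactive vertex of $H$. The result is $\iota\pi(I)$. ∎

## 4. Shortening paths in a network

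First consider a network that is a path $U=u_1\dots u_m$, with $m\ge2$ and no wide vertices. A *jam* is a sequence $u_i,u_{i+2},\dots,u_j$ of active vertices, possibly with $i=j$, such that each of $u_{i-1},u_{j+1}$ is either absent or soft and full.

While a jam is present, no move in $U$ involves any of $u_{i-1},\dots,u_{j+1}$. Hence jams are invariant under moves. Removing tokens creates no jam.

**Lemma 4.**

(a) Jam-free loadings of $U$ with the same total are equivalent.

(b) For every $u\in U$, each nonzero jam-free loading is equivalent to some $b+u$ with $u$ open in $b$.

*Proof.* Realize $U$ as in Section 3 by a tree in which $T_v$ is a hair. Give this hair $2c(v)-1$ vertices if $v$ is hard, and $2c(v)$ vertices if $v$ is soft. We show that $\iota(\ell)$ is loose when $\ell$ is jam-free. Both claims then follow from (T1), Lemma 1(b) and Lemma 3(a).

Suppose $S\subseteq\iota(\ell)$ is nonempty and self-supported. It meets $U$, because standard sets are loose in $T_v^+$. Take a maximal sequence $u_i,u_{i+2},\dots,u_j$ in $S$. Its vertices are active.

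If $u_{i-1}$ exists, its second neighbor in $S$ lies in its hair. So $u_{i-1}$ is full, and since it is vacant, it is soft. The same holds for $u_{j+1}$. We have found a jam. ∎

Now let $U=u_1\dots u_m$ be a path of non-wide degree-two vertices in a network $H$. Let $w$ and $w'$ be the outer neighbors of $u_1$ and $u_m$. Assume they are distinct, nonadjacent and not wide. We will form $H'$ by replacing $U$ with one vertex $y$. The map $\sigma$ gives $y$ the total load of $U$ and keeps all other loads.

A class is *mobile* if no vertex is active in all its members. A *compression* is a map $p$ on loadings that takes each mobile class of $H$ onto a mobile class of $H'$, and takes distinct mobile classes to distinct classes.

In each of the next two lemmas we specify *normal* loadings, on which $p=\sigma$. We check that mobility is preserved and that the following hold.

- **(C1)** On mobile classes, $p$ sends each move to a move or an equality.
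- **(C2)** Every mobile class contains a normal loading.
- **(C3)** Normal loadings with the same image are equivalent.
- **(C4)** Every move of $H'$ is the image of a move between normal loadings.

These conditions suffice, because (C3) and (C4) lift any walk in $H'$ from any normal preimage of its start.

**Lemma 5.** Suppose $w,w'$ are soft and $m\ge2$. In time $O(m)$ one can choose the type and capacity of $y$ so that a compression exists. It changes no load outside $U\cup\{w,w'\}$ and preserves the total.

*Proof.* Since $w,w'$ are soft, every move of the isolated path $U$ is legal in $H$. Call a jam $u_i,\dots,u_j$ of $U$ *left* if $i=1$ and $j<m$, *right* if $i>1$ and $j=m$, and *spanning* if $i=1$ and $j=m$. In a mobile class no other jam occurs, since it would be permanent. For the same reason, $w$ is not full when there is a left jam.

*Removing one-sided jams.* On a mobile class, let $\varphi_L$ transfer one token from $u_1$ to $w$ if there is a left jam, and do nothing otherwise.

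If both ends of a move have a left jam, the move involves neither $u_1$ nor $w$, and it stays legal after the transfer. If exactly one end has a left jam, the move is between $u_1$ and $w$, and the two images coincide. So $\varphi_L$ sends moves to moves or equalities. It fixes a member of the class in which $u_1$ is inactive, and hence maps the class into itself.

Define $\varphi_R$ symmetrically and put $\varphi=\varphi_R\varphi_L$. In the image of $\varphi$, the loading of $U$ is either jam-free or *pure*, meaning that it has a spanning jam and no other jam.

*The vertex $y$.* Let $M\ge1$ be the largest total of a jam-free loading of $U$. A finite automaton recognizes jams from the sequence of types and full vertices, so dynamic programming finds $M$ in time $O(m)$.

Pure loadings exist exactly when $m$ is odd and $u_1,u_3,\dots,u_m$ are hard. In a pure loading these vertices are full and the others are not. So there is then a unique largest pure loading, of total
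$$M'=\sum_i c(u_i)-(m-1)/2.$$
Removing a token from $u_1$ makes it jam-free, so $M'\le M+1$.

If pure loadings exist and $M'=M+1$, make $y$ hard with capacity $M+1$. Otherwise make $y$ soft with capacity $M$. Put $p=\sigma\varphi$. A loading is normal if $U$ is jam-free, or if $y$ is hard and $U$ has the largest pure loading.

(C1) It suffices to apply $\sigma$ to a move whose ends are jam-free or pure on $U$. A move inside $U$ gives an equality. For a move on $wu_1$, the vertex $y$ has a hole in the image of the base, so $w$ and $y$ are open there. The edge $w'u_m$ is symmetric. Other moves stay legal, because $y$ is active only if $u_1$ and $u_m$ are.

(C2) Apply $\varphi$ to a member in which $u_1$ is inactive. The result is jam-free on $U$. In its image $y$ is inactive, and $p$ changes the activity of no vertex outside $U$. So mobility is preserved as well.

(C3) Use Lemma 4(a) and the uniqueness of the largest pure loading.

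(C4) Let $j$ be the load of $y$ in the base of the move. We choose the base on $U$ as follows, using symmetry between the two ends.

- Suppose the move does not involve $y$. If $y$ is active, use the largest pure loading. Otherwise the move involves at most one of $w,w'$; say it avoids $w'$. Use a jam-free loading of total $j$ with $u_1$ inactive. For $j>0$, Lemma 4(b) with $u=u_2$ provides one.
- Suppose the move is on $wy$. If $j<M$, apply Lemma 4(b) with $u=u_1$ and total $j+1$. If $j=M$, use the largest pure loading minus one token at $u_1$. ∎

**Lemma 6.** Suppose $m=2r+1\ge3$ and all of $U\cup\{w,w'\}$ is hard. Make $y$ wide, with capacity $\sum_i c(u_i)-r$. Then $\sigma$ is a compression.

*Proof.* Active vertices are independent, so $U$ has $r+D$ holes for some $D\ge0$. This $D$ is the number of holes of $y$. Consider two patterns:

- (A) $u_1,u_3,\dots,u_m$ are active;
- (B) $w,u_2,u_4,\dots,u_{m-1},w'$ are active.

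If $D=0$, the loading of $U$ is unique and (A) holds. If $D=1$ and $w,w'$ are active, it is unique and (B) holds. Call a loading normal if it is in one of these two cases or has neither pattern.

Since $y$ is active only when $u_1,u_m$ are, $\sigma$ produces loadings and preserves mobility.

(C1) Only moves on the two end edges need checking. In the base of a move on $wu_1$, the vertices $w,u_1,u_2$ are inactive. The path $u_3\dots u_m$ has at least $r-1$ holes, so $D\ge1$. If $w'$ is active, then $u_m$ is inactive, this path has at least $r$ holes, and $D\ge2$. In both cases $w$ and $y$ are open.

(C2) By mobility, either pattern is eventually destroyed. One move cannot turn one pattern into the other.

(C3) The two unique cases are immediate. Otherwise let $U^*$ be $U$ together with whichever of $w,w'$ are active. All outside neighbors of $U^*$ are inactive, so its moves are legal in $H$. Since $U^*$ is entirely hard, a jam would span it and give (A) or (B). So Lemma 4(a) applies to $U^*$.

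(C4) Let $D$ refer to the base of the move. By symmetry, assume the move is not on $w'y$. Choose the base on $U$ as follows, giving one hole to each vertex not listed.

| Case | Active vertices of $U$ |
|---|---|
| $D=0$ | $u_1,u_3,\dots,u_m$ |
| $D=1$, move avoids $y$ | $u_2,u_4,\dots,u_{m-1}$ |
| $D=1$, move on $wy$ | $u_3,u_5,\dots,u_m$ |
| $D\ge2$ | $u_3,u_5,\dots,u_{m-2}$ (none if $m=3$) |

In the last case, remove $D-2$ further tokens from $U$ arbitrarily. In the third case, $w'$ is inactive because $y$ is open. In every case the corresponding move of $H$ is legal.

Both ends of that move are normal. In the first case $D=0$. In the second, (A) fails and $D=1$. In the third, one end has $D=0$ and the other has neither pattern. In the fourth, $u_2$ and $u_m$ stay inactive. ∎

## 5. Proof of Theorem 1

We prove a stronger statement. For $A\subseteq V(G)$, an *$A$-weight* is a function
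$$\omega(I)=\sum_{v\in I}\alpha(v)+\sum_{v\in I\cap A}\gamma(v).$$
Here $\alpha,\gamma$ take values in $\{-2,\dots,2\}$, and $\alpha$ agrees at the two ends of every edge not contained in $A$.

**Proposition 7.** There is a computable $g$ such that, if $G$ has cyclomatic number at most $k$ and $|A|\le a$, then in time $g(k,a)\,n$ one can decide whether $I\sim J$ and minimize an $A$-weight over the class of $I$.

*Proof.* We use induction on $k$, for all $a$ simultaneously. For minimization, take $J=I$. Both tasks split over components. Components with one vertex or no tokens are trivial.

**Step 1: remove locked vertices.** If $Q_\emptyset(I)\ne Q_\emptyset(J)$, answer no. Otherwise delete the neighbors of this set, which are locked. Its tokens become isolated vertices. By maximality of $Q_\emptyset$, both sets are loose on every other component. So assume $G$ is connected and $I,J$ are loose.

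Apply Lemma 2 to $I$ and to $J$. This gives $O(k)$ core vertices to test, and none if $k=0$. For a core vertex $v$, every component of $G-v$ has cyclomatic number less than $k$. This is because $v$ either lies on a cycle or separates two cycles. Each component also contains at most $k+1$ neighbors of $v$.

An occupied vertex is not locked. For a vacant candidate $v$, compute the numbers $\mu_C$ of Lemma 1(a) by induction, with $A=N(v)\cap C$, $\alpha=0$ and $\gamma=1$. This decides whether $v$ is locked.

Suppose some candidate $v$ is locked for one of the sets. If the other set contains $v$, answer no. Otherwise solve the problem in $G-v$ by induction. We may therefore assume that neither class has a locked or rigid vertex.

**Step 2: pass to a network.** If $A$ is empty, add any vertex to it with $\gamma=0$. Obtain $H$ by repeatedly deleting leaves outside $A$, and form the network of Section 3. By Lemma 3, $I\sim J$ if and only if $\pi(I)\sim\pi(J)$. Moreover, $\pi$ maps each of the two classes onto a mobile class.

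The function $\alpha$ is constant on each $T_v$. For $\ell\sim\pi(I)$, the least weight of a preimage of $\ell$ in the class of $I$ is
$$\operatorname{val}(\ell)=\sum_{v\in V(H)}\alpha(v)\ell(v)+\min_O\sum_{v\in O}\gamma(v).$$
Here $O$ ranges over the independent subsets of $A$ that contain all active vertices of $A$ and whose members have positive load and no active neighbor. Every preimage meets $A$ in such a set. Conversely, from $\iota(\ell)$ we can occupy the inactive members of $O$ by passing to standard sets of odd height.

**Step 3: compress.** *Protect* the vertices of $A$, their neighbors in $H$, and the vertices whose degree in $H$ is not two. All leaves of $H$ lie in $A$, so the protected vertices have total degree $O(k+a+1)$. The remaining vertices form $O(k+a+1)$ paths, and $\alpha$ is constant on each.

On each such path, apply Lemma 5 between the first and last soft vertices, provided at least two vertices lie between them. Then apply Lemma 6 to each maximal hard run of at least five vertices, taking $U$ as long as possible. This leaves at most four vertices of the run, and at most eleven vertices of the path.

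Give each new vertex the $\alpha$-value of its path. The compressions then preserve $\operatorname{val}$. In linear time we obtain a network with $N=O(k+a+1)$ vertices, together with the images of $I$ and $J$.

**Step 4: solve the small network.** Encode a loading by its loads and holes, a vector in $\mathbb N^{2N}$. Being open is an upward-closed condition on the hole vector, with thresholds at most two. For each edge $uv$ and each minimal hole vector $\theta$ making both ends open, take the pair
$$(\mathbf e_u,\ \theta-\mathbf e_u),\qquad(\mathbf e_v,\ \theta-\mathbf e_v).$$
On encodings of loadings these pairs generate exactly the moves. They do not depend on the capacities.

The Presburger theorem now gives formulas for "$\ell\sim\ell'$" and for "some $\ell'\sim\ell$ has $\operatorname{val}(\ell')\le s$". Construct them and eliminate quantifiers, in time bounded by a computable function of $N$. Evaluate the first formula once, and the second for the $O(n)$ possible values of $s$.

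Step 1 makes $O(k)$ rounds of recursive calls. Each round concerns graphs of total order at most $n$, with cyclomatic number at most $k-1$ and $|A|\le\max(a,k+1)$. The time bound follows by induction. ∎

## 6. Systems on a tree

A *height function* on a graph is an integer function that changes by at most one along each edge. Given two graphs $Y,Z$ with height functions, their *product* consists of the pairs of equal height. In one step, each coordinate stays or crosses an edge.

**Lemma 8 (mountain climbing).** Suppose $Y,Z$ are connected and both have height range $[a,b]$. Their product has exactly one component with range $[a,b]$. This component contains all pairs of height $a$ or $b$, and it projects onto both factors.

*Proof.* Take any walk in each factor from height $a$ to height $b$. Regard each maximal stretch of constant height as one index. Add to both walks an artificial first index of height $a-1$ and an artificial last index of height $b+1$.

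Form a graph on the pairs of indices of equal height, joining two pairs when both indices change by one. The two artificial pairs have degree one. Any other pair has degree $pq+(2-p)(2-q)$, where $p,q$ count the higher neighbors of its two indices. This degree is even, so a path joins the two artificial pairs.

Within a level stretch, one coordinate can move while the other waits. The path therefore connects the starting pair to the ending pair in the product, in a component whose projections cover both walks. The walks were arbitrary, so all the assertions follow. ∎

A *system* consists of a finite tree $\mathcal T$ and a graph $X_t$ for each node $t$. The graph $X_t$ has a height function $h_e$ for each edge $e$ at $t$.

For a subtree $\mathcal S$, a state of $X_{\mathcal S}$ chooses a state of each of its nodes, with equal $h_e$ at the two ends of each internal edge $e$. In one step, each node stays or crosses an edge.

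Fix a state $x$ of $X_{\mathcal T}$. Let $R_e=[a_e,b_e]$ be the range of $h_e$ on its component; we assume these ranges are finite. Restrict $X_{\mathcal S}$ to the states whose heights all lie in these ranges, including heights on edges leaving $\mathcal S$. Let $K_{\mathcal S}$ be the component of the restriction of $x$ in this graph.

The graph $K_{\mathcal T}$ is the whole component of $x$, and $K_{\mathcal S}$ contains its projection. So each height on $K_{\mathcal S}$ has its full range. This gives:

> $(\ast)$ If $e$ splits $\mathcal S$ into $\mathcal S_1,\mathcal S_2$, then $K_{\mathcal S}$ is the unique full-range component of the product of $K_{\mathcal S_1}$ and $K_{\mathcal S_2}$ over $h_e$.

Induction with $(\ast)$ shows that the $R_e$ and $K_t$ determine $K_{\mathcal T}$. Conversely, they depend only on the component of $x$. We obtain the following.

**Lemma 9.** Two states lie in the same component if and only if they give the same ranges $R_e$ and the same local components $K_t$. ∎

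It remains to compute these data locally. The *far side* of an edge $e$ at $t$ is the component $\mathcal S$ of $\mathcal T-e$ not containing $t$. It *permits* $q\in\{a_e-1,b_e+1\}$ if some step of the unrestricted graph $X_{\mathcal S}$ starts in $K_{\mathcal S}$ and ends with $h_e=q$.

Let $O(t,e)$ be $R_e$, extended to $+\infty$ if the far side permits $b_e+1$, and to $-\infty$ if it permits $a_e-1$. For $e=st$ we have
$$O(s,e)\cap O(t,e)=R_e.\tag{1}$$
Indeed, suppose both sides permit the same value. The two steps start at the same endpoint of $R_e$, so their combined start lies in $K_{\mathcal T}$ by Lemma 8. The combined step would then leave the range $R_e$, which is impossible.

**Lemma 10.** Let $z\in K_t$, and let $zz'$ be an edge of $X_t$. Let $F$ be a set of edges at $t$ such that $h_e(z')\in O(t,e)$ for all $e\in F$. Let $\mathcal S$ consist of $t$ and the far sides of these edges. Then some step of $X_{\mathcal S}$ starts in $K_{\mathcal S}$ and takes $t$ from $z$ to $z'$.

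*Proof.* First consider only the edges $e\in F$ with $h_e(z')\in R_e$. Add to $K_t$ a new pendant vertex $z^*$ at $z$, with the heights of $z'$ on these edges.

Take products with the graphs $K$ of their far sides, one at a time, keeping the component of the initial state. Each component so obtained contains the corresponding component without $z^*$, so it has full ranges. By Lemma 8 it projects onto the preceding one.

Hence some walk in the last product reaches a state using $z^*$. Take the first step that does so, and replace $z^*$ by $z'$. This is the required step for these edges.

For each remaining $e\in F$, the value $h_e(z)$ is an endpoint of $R_e$, and the far side permits $h_e(z')$. Combine the current step with a permitting step. By $(\ast)$ and Lemma 8, the combined start lies in the required component. ∎

**The growth procedure.** For each node $t$ and edge $e$ at $t$, maintain an interval $P(t,e)$, initially $\{h_e(x)\}$. Apply the following rule while possible.

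> Let $e=st$, and let $q$ be an integer immediately outside $P(s,e)$. Add $q$ to $P(s,e)$ if $X_t$ has a walk from $x_t$ to a state with $h_e=q$ such that:
>
> - all its states satisfy $h_{e'}\in P(t,e')$ for every other edge $e'$ at $t$;
> - all its states except possibly the last satisfy $h_e\in P(t,e)$.

We also allow extending $P(t,e)$ by a value already known to lie in $O(t,e)$.

**Lemma 11.** Always $P(t,e)\subseteq O(t,e)$, and the rule adds only values in $[a_e-1,b_e+1]$. When the rule no longer applies:

(a) $R_e=P(s,e)\cap P(t,e)$ for every edge $e=st$;

(b) $K_t$ is the component of $x_t$ in $X_t$ restricted to the intervals $P(t,\cdot)$.

*Proof.* Assume the inclusions hold, and consider a walk used by the rule. If it stays in all the ranges $R$, then $q\in R_e$. Otherwise let $zz'$ be its first step leaving them, so that $z\in K_t$.

If $h_e(z')\in O(t,e)$, Lemma 10 applied to all edges at $t$ gives a global step leaving the ranges, which is impossible. So $h_e(z')\notin O(t,e)$. Hence $z'$ is the last state, and $q\in\{a_e-1,b_e+1\}$. Lemma 10 applied to the other edges at $t$ shows that the side containing $t$ permits $q$. Thus $q\in O(s,e)$.

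Now suppose the rule no longer applies, and let $x=x^0,x^1,\dots$ be a global walk. We show that $h_e(x^i)\in P(s,e)$ for all $(s,e)$. Use induction on $i$, and for fixed $i$ use induction on the size of the far side.

Let $e=st$. The far sides of the other edges at $t$ are smaller. So the projection of $x^0,\dots,x^i$ to $X_t$ meets both conditions of the rule. Since $h_e(x^{i-1})\in P(s,e)$ and the rule does not apply, we get $h_e(x^i)\in P(s,e)$.

Therefore $R_e\subseteq P(t,e)\subseteq O(t,e)$ for all $(t,e)$, and (a) follows from (1). For (b), a first local step out of $K_t$ within these intervals would extend, by Lemma 10, to a global step leaving the ranges. ∎

## 7. Proofs of Theorems 2 and 3

Assume $G$ is connected and $n\ge2$. Let $\mathcal T$ have a node for every vertex and every block of $G$, with an edge $Bv$ whenever $v\in B$. This is a tree with $O(n)$ edges.

Let $W_{Bv}$ be the component of $v$ in $G-E(B)$, and set
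$$h_{Bv}(I)=2|I\cap W_{Bv}|-[v\in I].$$
This number is odd exactly when $v$ is occupied. Call a change between $2j$ and $2j+1$ *inner*, and a change between $2j-1$ and $2j$ *outer*.

Define the local graphs as follows. Their height functions are the coordinates.

- $X_B$ consists of the integer vectors indexed by $V(B)$ whose odd coordinates form an independent set. An edge of $X_B$ is either an outer change of one coordinate or a *slide*. A slide along $uv\in E(B)$ lowers an odd coordinate $u$ by one and raises an even coordinate $v$ by one.
- $X_v$ consists of the integer vectors indexed by the blocks at $v$ whose coordinates all have the same parity. An even vector is adjacent to each vector obtained by raising one coordinate by one and lowering all the others by one.

Each independent set $I$ gives a global state $x(I)$, and this state determines $I$.

**Lemma 12.** The component of $x(I)$ is $\{x(J):J\sim I\}$.

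*Proof.* A slide along $uv\in E(B)$ makes inner changes in $h_{Bu}$ and $h_{Bv}$. It makes outer changes in the other heights at $u$ and $v$, and changes nothing else. This is a global step.

Conversely, consider a global step from $x(J)$. Each vertex node $v$ that moves changes all its coordinates, and exactly one of these changes is inner. The corresponding block performs a slide with end $v$. So the moving vertices split into pairs, each forming a slide.

A block crosses at most one local edge, so it meets at most one pair. Hence no edge of $G$ joins different pairs. The final occupied set is independent in every block, and so in $G$. The slides can therefore be performed one at a time, and they produce exactly the given changes of height. ∎

We run the growth procedure on this system, with one addition.

**Rounding.** We keep the lower end of each $P(B,Bv)$ even, and the upper end of each $P(v,Bv)$ even, extending by one when needed. This is allowed, because a block can always raise an odd coordinate by one. In detail:

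- If $b_{Bv}$ is odd, the side containing $B$ permits $b_{Bv}+1$.
- If $a_{Bv}$ is odd, the side containing $v$ permits $a_{Bv}-1$. The node $v$ lowers that coordinate and raises its others, and the other blocks at $v$ follow.

By Lemma 11, every interval stays within $[a_e-2,b_e+2]\subseteq[-2,2n+2]$. So the rule is applied $O(n^2)$ times. Each application, and termination, is detected by $O(n)$ tests.

**The tests.** A test for $q$ at $(t,e)$ fails unless $q$ is in or next to $P(t,e)$. Otherwise, temporarily extend $P(t,e)$ to contain $q$, and round it. The test succeeds exactly when $h_e$ takes the value $q$ on the component of $x_t$ within the resulting intervals. To see this, stop a witnessing walk at its first visit to $q$. We now turn this local question into a query.

Consider a hair at $v$ with $L$ vertices. Its heights are $0,\dots,L$. Independent sets of equal height are equivalent by slides avoiding $v$: pack the tokens not on $v$ toward the far end. The packed sets have two properties:

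- at height $2j-1<L$, the token on $v$ can slide into the hair;
- at height $2j<L$, the vertex $v$ has no occupied neighbor in the hair.

*Block nodes.* Suppose $X_B$ is restricted to intervals $[l_v,r_v]$ with each $l_v$ even. Attach a hair with $L_v=r_v-l_v$ vertices at each $v$, deleting $v$ if $L_v=0$. Map an independent set to the vector whose $v$-coordinate is $l_v$ plus its height on that hair.

This map is onto and has connected fibers. Slides map to local edges or equalities. Every local edge lifts to a slide, by the two properties of packed sets. So classes of the hairy block correspond exactly to local components.

*Vertex nodes.* Suppose $X_v$ is restricted to intervals $[l_B,r_B]$ with each $r_B$ even. If one interval is a point, every state is isolated. Otherwise form a spider with a hair of $r_B-l_B$ vertices for each block $B$ at $v$. Let the height on that hair represent $r_B-h_{Bv}$.

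A token entering the center lowers one hair height and raises all the others, as the edges of $X_v$ require. The same argument identifies classes with local components.

These graphs have $O(n)$ vertices. For fixed $B$, the sets $W_{Bv}$ partition $V(G)$, and $R_{Bv}$ has length at most $2|W_{Bv}|$. For fixed $v$, the sets $V(G)\setminus W_{Bv}$ partition $V(G)\setminus\{v\}$, and $R_{Bv}$ has length at most $2|V(G)\setminus W_{Bv}|+1$.

**Proof of Theorem 3.** Run the procedure from $x(I)$ and from $x(J)$, using $O(n^3)$ height queries. Compare the ranges $R_e$ given by Lemma 11(a), and answer no if they differ.

Otherwise check, for each node $t$, whether $x(J)_t$ lies in the component $K_t$ obtained from $I$. By Lemma 11(b), this needs an interval check and one equivalence query. By Lemmas 9 and 12, $I\sim J$ exactly when all these checks succeed. ∎

**Proof of Theorem 2.** It suffices to answer each query in time $f(k)\,n$.

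The height on a hair at $v$ is an $A$-weight. Let $A$ consist of $v$ and the next hair vertex, if there is one. Take $\alpha=2$ on the hair minus $v$, take $\gamma(v)=1$, and set all other values to zero. The negative of the height is also an $A$-weight. Proposition 7 therefore handles spiders and all hairy blocks of cyclomatic number at most $k$.

For a complete block, use the hair heights $0\le h_v\le L_v$ as the state. At most one of them is odd, and the number of tokens is $\tau=\sum_v\lceil h_v/2\rceil$. We claim that all states with the same $\tau$ are connected. Assume $\tau\ge1$.

Consider the integer vectors $b$ with $0\le2b_v\le L_v$ and $\sum_v b_v=\tau-1$. For fixed $b$, the states of the form $2b+\mathbf e_u$ are pairwise adjacent. Every state with $\tau$ tokens is equal or adjacent to a state of this form for some $b$.

Any two such vectors are linked by transfers of one unit. If $b+\mathbf e_u=b'+\mathbf e_v$ with $u\ne v$, then $2(b+\mathbf e_u)$ is a state adjacent to both $2b+\mathbf e_u$ and $2b'+\mathbf e_v$. This proves the claim.

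So equivalence is a comparison of token counts. A value $q\in[0,L_v]$ is attained by $h_v$ exactly when
$$0\le\tau-\lceil q/2\rceil\le\sum_{u\ne v}\lfloor L_u/2\rfloor+\varepsilon,$$
where $\varepsilon=1$ if $q$ is even and some other $L_u$ is odd, and $\varepsilon=0$ otherwise. Both kinds of query take $O(n)$ time from the numbers $L_v$. ∎

The algorithms decide reachability; we make no claim about the length of reconfiguration sequences. Cacti have treewidth at most two, and the conjectured polynomial algorithm for all graphs of treewidth two (see [10]) remains open.
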